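\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Cu}{\overline{C}}
\newcommand{\Cl}{\underline{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gMS}{\gamma_{\mathrm{MS}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thmm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Minimax Optimality of\\ Kernel Two-Sample Tests with Random Features}
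\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral regularization makes the kernel two-sample test minimax optimal, and Mukherjee and Sriperumbudur showed that optimality survives when the kernel is replaced by sufficiently many random features. Their proof uses operator concentration to compare the exact, approximate and empirical covariance operators. We give a short, self-contained proof that makes no such comparison. The power of the test is governed by two scalars. The signal is bounded below by exhibiting one function in the span of the features, and the noise is bounded in mean square by a leave-one-out argument. The proof covers the oracle, permutation and adaptive tests. It also needs fewer features: for regularization parameter $\lambda$, the optimal rates are reached with order $1/\lambda$ of them, instead of $1/\lambda$ times the effective dimension.
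\end{abstract}

\section{Introduction}

A two-sample test decides whether two independent samples come from the same distribution. On general domains, a standard choice is the maximum mean discrepancy (MMD) test \citep{gretton}, which measures the distance between kernel mean embeddings. With a fixed kernel, this test does not reach the minimax separation rate in Hellinger distance. \citet{HSL} showed that the rate is reached after weighting the embeddings by a regularized inverse of their covariance operator, at a cost that is cubic in the sample size.

\citet{MS} lowered this cost by computing the statistic from $l$ random features \citep{RR07}. Their main result gives conditions on $l$, on the regularization parameter $\lambda$ and on the separation under which the approximate test has high power, with either an oracle or a permutation threshold. The minimax rates follow from it. The proof rests on two propositions and seventeen lemmas, many of them transferred from \citet{HSL}. Its core is a pair of operator comparisons: the random feature integral operator is shown to be close to the exact one, and the empirical covariance to be close to its expectation.

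The purpose of this paper is to show that neither comparison is needed.

\subsection{Contributions}
\begin{itemize}
\item[(i)] \textit{A short proof.} Given the features and the covariance sample, the test is an ordinary MMD test in $\R^l$. Its mean is a scalar $\zeta$, and one further scalar $V$ controls both its variance and its permutation quantiles. We bound $\zeta$ from below using a single witness function (Lemma~\ref{lem:signal}), and $\E V^2$ from above by adding one observation to the covariance sample (Lemmas~\ref{lem:loo} and~\ref{lem:noise}). The only tools quoted are Bernstein's inequality for vectors and Bonami's inequality for random signs.
\item[(ii)] \textit{Weaker hypotheses.} Theorems~\ref{thm:oracle} and~\ref{thm:perm} replace the nine numbered conditions of each power theorem in \citet{MS} by three inequalities with explicit constants. Remarks~\ref{rem:oracle} and~\ref{rem:perm} derive the original statements, and point out two places where their printed form needs care.
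\item[(iii)] \textit{Fewer features.} The rates hold as soon as $l\gtrsim1/\lambda$ (Corollaries~\ref{cor:rates} and~\ref{cor:adapt}), and a logarithmic factor disappears at low smoothness.
\end{itemize}

\subsection{Related work}
The closest simplification we know of is due to \citet{HS26}, who treat the exact kernel. They bound the variance using the fact that the covariances under the two distributions are dominated by the covariance under their mixture. We use this observation too. The same domination appears in \citet{EFS}, where it also controls second moments over pooled pairs. \citet{HS26} still work on an event on which the regularized empirical and population covariances are comparable as operators, and so do \citet{LY26} in a related problem with a known reference measure. Inserting their arguments into \citet{MS} would therefore leave both operator comparisons in place.

Our remaining ingredients also have precedents. Viewing a regularized discrepancy as a supremum over witness functions is standard \citep{kubler,LY26}. Our witness is built by Maurey's sampling argument, which \citet{RR08} applied to random features. Replacing matrix concentration by exchangeability and the Sherman--Morrison identity is the idea of \citet{MR} for ridge regression. Lemma~\ref{lem:loo} adapts it to a second moment of the inverse of a centered covariance. The reduction of a permuted U-statistic to a Rademacher chaos is taken from \citet[Section~6.1]{KBW}. What we add is the reduction of the random feature theorem to the two scalar estimates, and the proofs of those estimates.

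Sections~\ref{sec:def} and~\ref{sec:setup} fix the notation and the testing problem. Section~\ref{sec:test} defines the tests and states the results, and Section~\ref{sec:cost} discusses their cost. The results are proved in Section~\ref{sec:proofs} from the three lemmas of Appendix~\ref{app}.

\section{Definitions, notations, and preliminaries}\label{sec:def}

The symbols $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ refer to $\R^l$ for vectors and to $L^2(R)$ for functions, with $R$ defined below. We write $\hs{\cdot}$ for the Hilbert--Schmidt norm and $\preceq$ for the positive semidefinite order. We use two elementary facts freely. First, $\hs{S^*S}=\hs{SS^*}$. Second, if $0\preceq S\preceq S'$ and $S''\succeq0$, then $\Tr(SS'')\le\Tr(S'S'')$ and $\hs S\le\hs{S'}$. The notation $\lesssim$, $\gtrsim$, $\asymp$ hides constants that do not depend on the sample sizes, on $l$ or on $\lambda$.

For distributions $P,Q$ on $\mathcal X$, put $R=(P+Q)/2$ and $u=dP/dR-1$. Then $|u|\le1$ and $d(P-Q)=2u\,dR$. For a bounded kernel $K$, let $\T$ be the integral operator on $L^2(R)$ whose kernel is $K$ centered in both arguments under $R$. It is positive and trace class, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Its effective dimensions at scale $\lambda>0$ are
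\[
\N_1=\sum_i\frac{\lambda_i}{\lambda_i+\lambda},\qquad
\N_2=\Big(\sum_i\frac{\lambda_i^2}{(\lambda_i+\lambda)^2}\Big)^{1/2}\le\sqrt{\N_1}.
\]

\section{Problem setup}\label{sec:setup}

We observe independent i.i.d.\ samples $X_1,\dots,X_N$ from $P$ and $Y_1,\dots,Y_M$ from $Q$, with $N\ge M$, and write $t=N+M$. The null hypothesis is $H_0:P=Q$. For a smoothness $\theta>0$, a separation $\Delta>0$ and a fixed radius $c_1$, the alternatives are
\[
\mathcal P_{\theta,\Delta}=\big\{(P,Q):\ u=\T^\theta u_0\text{ for some }\norm{u_0}\le c_1,\ \ \norm u^2\ge\Delta\big\}.
\]
The quantity $\norm u^2$ is equivalent to the squared Hellinger distance. A level-$\alpha$ test is minimax optimal if it has a prescribed power over $\mathcal P_{\theta,\Delta}$ for $\Delta$ within a constant factor of the smallest separation at which any level-$\alpha$ test does.

\section{Approximate spectral regularized MMD test}\label{sec:test}

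\subsection{Assumptions}
\begin{itemize}
\item[$\boldsymbol{(A_1)}$] $K(x,y)=\int_\Theta\varphi(x,\omega)\varphi(y,\omega)\,d\Xi(\omega)$, where $\mathcal X$ and $\Theta$ are second countable, $\Xi$ is a Borel probability measure, and $\varphi$ is continuous with $|\varphi|\le\sqrt\kappa$.
\item[$\boldsymbol{(A_2)}$] The regularizer satisfies $0<\Cl\le(x+\lambda)g_\lambda(x)\le\Cu$ for $x\in[0,2\kappa]$.
\item[$\boldsymbol{(B)}$] $N\le DM$, and the splitting size below is $s=d_1N=d_2M$ with $0<d_1\le d_2<1$.
\end{itemize}
These are the assumptions of \citet{MS}, with $\Cl=C_4$ and $\Cu=C_1+C_2$ in their notation. They state the bounds on $g_\lambda$ on $[0,\kappa]$ but apply them to the sample covariance, whose norm can reach $\kappa s/(s-1)$. Like \citet{HS26}, we therefore write $[0,2\kappa]$. Assumptions $(A_1)$ and $(A_2)$ are in force throughout. Assumption $(B)$ is needed only to express results in terms of $t$.

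\subsection{Construction of the test statistic}
Set aside $s\ge2$ observations from each sample, leaving $n=N-s\ge m=M-s\ge2$. From each of the $s$ pairs set aside, select one member by a fair coin. This gives $Z_1,\dots,Z_s$, which are i.i.d.\ from $R$ and independent of the remaining data. Draw $\omega_1,\dots,\omega_l$ independently from $\Xi$, and put
\[
\Phi(x)=l^{-1/2}\big(\varphi(x,\omega_i)\big)_{i=1}^l,\qquad
\hat\Sigma=\frac1{s-1}\sum_{i=1}^s\big(\Phi(Z_i)-\bar\Phi\big)\big(\Phi(Z_i)-\bar\Phi\big)^\top,\qquad G=g_\lambda(\hat\Sigma),
\]
where $\bar\Phi$ is the average of the $\Phi(Z_i)$. The statistic is
\begin{equation}\label{eq:stat}
\hat\eta=\frac1{n(n-1)m(m-1)}\sum_{i\ne j\le n}\ \sum_{i'\ne j'\le m}\big(\Phi(X_i)-\Phi(Y_{i'})\big)^\top G\,\big(\Phi(X_j)-\Phi(Y_{j'})\big).
\end{equation}
This is $\hat\eta_{\lambda,l}$ of \citet{MS} in coordinates, since the RKHS of $\Phi(x)^\top\Phi(y)$ is isometric to the span of the vectors $\Phi(x)$. Its fluctuations will be measured by
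\[
\N:=\Big(\N_2^2+\frac{\kappa\N_1}{\lambda l}\Big)^{1/2}.
\]
Given $\delta\in(0,1)$, both power bounds below assume
\begin{equation}\label{eq:cond}
16c_1^2\lambda^{2\theta}\le\Delta\qquad\text{and}\qquad\lambda\min\{l,s\}\ge64\kappa\log(2/\delta),
\end{equation}
and use the constant $C^*=3300\,\Cu/\Cl$.

\subsection{Oracle test}
For $\alpha\in(0,1]$, define the threshold
\[
\gamma_0=\frac{12\,\Cu\,\N}{\sqrt\alpha}\Big(\frac1n+\frac1m\Big).
\]

\begin{theorem}[Level and separation boundary of the oracle test]\label{thm:oracle}
Let $\gamma>0$.
\begin{itemize}
\item[(i)] If $P=Q$, $\lambda s\ge20\kappa$ and $\gamma\ge\gamma_0$, then $\Prob(\hat\eta\ge\gamma)\le\alpha$.
\item[(ii)] If $(P,Q)\in\mathcal P_{\theta,\Delta}$, condition \eqref{eq:cond} holds and
\begin{equation}\label{eq:oracle}
\Delta\ge\max\Big\{\frac{16\gamma}{\Cl},\ \frac{C^*\N}{\delta m}\Big\},
\end{equation}
then $\Prob(\hat\eta>\gamma)\ge1-3\delta$.
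\end{itemize}
\end{theorem}

\begin{remark}[Theorems 1 and 2 of \citealp{MS}]\label{rem:oracle}
Those authors assume $(B)$, so that $s\asymp m\asymp n\asymp t$, together with $t\ge32\kappa d_2/\delta$ and $\N_2\ge1$. Their choice of $\lambda$ is $(\Delta/16c_1^2)^{1/2\theta}$. In terms of $\lambda$, their conditions 1, 2 and 5 give
\begin{equation}\label{eq:MS}
\lambda\gtrsim\max\Big\{\frac{\log t}t,\frac{\log(2/\delta)}l\Big\},\qquad
\lambda l\gtrsim\N_1\log\frac2\delta,\qquad
\Delta\gtrsim\big(\alpha^{-1/2}+\delta^{-2}\big)\frac{\N_2}t,
\end{equation}
with sufficiently large constants that do not depend on $\alpha$ or $\delta$. Since $\log(2/\delta)\lesssim\log t$, the first inequality yields \eqref{eq:cond}. The second yields $\N\lesssim\N_2$, and the third then yields \eqref{eq:oracle} for $\gamma=\gamma_0$. So these three conditions already give a level-$\alpha$ test with power $1-3\delta$, against their $1-4\delta$.

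Their own threshold is larger:
\[
\gMS=\frac{4\sqrt3\,\Cu}{\sqrt\alpha}\Big(\frac1n+\frac1m\Big)\bigg[4\sqrt{\frac{2\kappa\N_1\log(8/\alpha)}{\lambda l}}+\frac{16\kappa\log(8/\alpha)}{\lambda l}+\sqrt8\,\N_2\bigg]\ge\gamma_0,
\]
because the bracket is at least $\sqrt8\,\N$. Theorem~\ref{thm:oracle} covers it provided $\Delta\gtrsim\gMS$, which their proof also requires. Their conditions 3--5 express this requirement term by term, except that condition 3 as printed omits the factor $\sqrt{\N_1}$ of the first term. We read it with that factor. If it is kept as printed, the conclusion still follows once the last constant in \eqref{eq:MS} is multiplied by $\sqrt{\log(8/\alpha)}$, which affects no rate. Remark~\ref{rem:nec} explains why a requirement of this kind cannot be dropped.
\end{remark}

\subsection{Permutation test}
Let $U_1,\dots,U_{n+m}$ list $X_1,\dots,X_n,Y_1,\dots,Y_m$. For a permutation $\pi$, let $\hat\eta^\pi$ be \eqref{eq:stat} computed from $U_{\pi(1)},\dots,U_{\pi(n+m)}$, with the same $\Phi$ and $G$. Draw $B\ge1$ independent uniform permutations. For $a\in(0,1)$, let $\hat q_{1-a}$ be the $\lceil(1-a)B\rceil$-th smallest of the $B$ resulting values.

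\begin{theorem}[Level and separation boundary of the permutation test]\label{thm:perm}\leavevmode
\begin{itemize}
\item[(i)] If $P=Q$, then $\Prob(\hat\eta>\hat q_{1-a})\le a+1/(B+1)$.
\item[(ii)] If $(P,Q)\in\mathcal P_{\theta,\Delta}$, condition \eqref{eq:cond} holds and
\begin{equation}\label{eq:perm}
\Delta\ge\frac{C^*\N}m\max\Big\{\frac1\delta,\ \frac n{m\sqrt\delta}\log\frac e{a\delta}\Big\},
\end{equation}
then $\Prob(\hat\eta>\hat q_{1-a})\ge1-5\delta$.
\end{itemize}
\end{theorem}

\begin{remark}[Theorems 5 and 6 of \citealp{MS}]\label{rem:perm}
There $a=w\alpha$ with $w<1/2$, and $B\ge\alpha^{-2}$. Hence $B+1\ge2/\alpha$, and part (i) gives level $\alpha$. Their hypotheses for power include the first two inequalities of \eqref{eq:MS}, and $\Delta\gtrsim\delta^{-2}\log^4(1/\tilde\alpha)\,\N_2/t$ for some $\tilde\alpha<\min\{a,e^{-1}\}$. These imply \eqref{eq:cond} and \eqref{eq:perm}, so the power is at least $1-5\delta$, against their $1-7\delta$. They reject when $\hat\eta\ge\hat q_{1-a}$, and our power bound applies to that rule as well. For the level the inequality must be strict, because of ties: if $P=Q$ is a point mass, all the statistics vanish.
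\end{remark}

To obtain rates, we assume one of the following bounds, uniformly over the alternatives:
\[
\text{(P)}\quad\lambda_i\lesssim i^{-\beta}\ \text{ with }\beta>1,\qquad\qquad
\text{(E)}\quad\lambda_i\lesssim e^{-\tau i}\ \text{ with }\tau>0.
\]

\begin{corollary}[Polynomial and exponential decay]\label{cor:rates}
Assume $(B)$, fix $\alpha,a,\delta,\theta$, and let
\[
\Delta_t=\max\big\{t^{-\frac{4\beta\theta}{1+4\beta\theta}},\,t^{-2\theta}\big\}\ \text{ under (P)},\qquad
\Delta_t=\max\big\{t^{-1}\sqrt{\log t},\,t^{-2\theta}\big\}\ \text{ under (E)}.
\]
There is a constant $c$ with the following property. If $\Delta\ge c\Delta_t$, $\lambda=(\Delta/16c_1^2)^{1/2\theta}$ and $l\ge c/\lambda$, then over $\mathcal P_{\theta,\Delta}$ the oracle test with threshold $\gamma_0$ or $\gMS$ has power at least $1-3\delta$, and the permutation test has power at least $1-5\delta$.
\end{corollary}

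This contains Corollaries 3, 4, 7 and 8 of \citet{MS}, which ask for more features and have $(t^{-1}\log t)^{2\theta}$ in place of $t^{-2\theta}$. When the eigenvalue bounds are two-sided and $\theta\ge1/2$, the rate $\Delta_t$ is minimax by \citet[Corollaries 3.3 and 3.4]{HSL}. They also treat smaller $\theta$ under a boundedness condition on the eigenfunctions. As in \citet{MS}, these lower bounds are quoted only to identify the rates as optimal.

\subsection{Adaptation over the regularization parameter and the kernel}
Let $\mathcal K$ be a finite set of kernels satisfying $(A_1)$ with a common $\kappa$. Let $\Lambda=\{\lambda_L,2\lambda_L,4\lambda_L,\dots,\lambda_U\}$ with $\lambda_U\asymp1$. Put $J=|\Lambda||\mathcal K|$ and $a=w\alpha/J$, for a fixed $w\in(0,1/2]$. The adaptive test rejects if $\hat\eta>\hat q_{1-a}$ for at least one pair $(\lambda,K)\in\Lambda\times\mathcal K$.

\begin{corollary}[Adaptive test]\label{cor:adapt}
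The adaptive test has level $\alpha$ if $B+1\ge2J/\alpha$. Assume $(B)$ and put $L_t=\log(|\mathcal K|\log t)$. There is a constant $c$, independent of $\theta$ and $|\mathcal K|$, with the following property. If $\lambda_L\min\{l,t\}\ge c$, then for every $\theta>0$ and $K\in\mathcal K$ the power over the class $\mathcal P_{\theta,\Delta}$ defined by $K$ is at least $1-5\delta$, provided
\[
\Delta\ge c\max\Big\{\lambda_L^{2\theta},\Big(\frac{L_t}t\Big)^{\frac{4\beta\theta}{1+4\beta\theta}}\Big\}\ \text{ under (P)},\qquad
\Delta\ge c\max\Big\{\lambda_L^{2\theta},\frac{L_t\sqrt{\log t}}t\Big\}\ \text{ under (E)}.
\]
\end{corollary}

Taking $\lambda_L=t^{-1}\log t$ and $t$ large gives Theorems 9--12 of \citet{MS}. Here $l\gtrsim t/\log t$ suffices, whereas they require at least order $t^2$ features, and no lower bound on $\theta$ is needed.

\section{Computational complexity of the test statistic}\label{sec:cost}

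For Fourier features in fixed dimension, the algorithm of \citet{MS} evaluates $\hat\eta$ in $O(l^3+tl^2)$ operations. Under (P) with $\theta>\frac12-\frac1{4\beta}$, Corollary~\ref{cor:rates} allows $l\asymp t^{2\beta/(1+4\beta\theta)}$, in place of their $t^{2(\beta+1)/(1+4\beta\theta)}$. The cost is then $O(t^{1+4\beta/(1+4\beta\theta)})$. This is subcubic on the whole range, and subquadratic for $\theta>1-\frac1{4\beta}$. The corresponding ranges in \citet{MS} are $\theta>\frac12+\frac1{4\beta}$ and $\theta>1+\frac3{4\beta}$.

\section{Conclusion}

The power of the random feature test does not depend on approximating the kernel operator or the covariance operator as a whole. It is enough that the features approximate the single function $u$, and that one Hilbert--Schmidt norm be small on average. We have not optimized the constants, and we do not claim that order $1/\lambda$ features are necessary.

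\section{Proofs}\label{sec:proofs}

Let $\F$ be the $\sigma$-field generated by the $\omega_i$ and the $Z_i$. Let $\mu$ and $\Sigma$ be the mean and covariance matrix of $\Phi$ under $R$, with the features held fixed. Put
\[
\nu=\int\Phi\,d(P-Q),\qquad\psi(x)=G^{1/2}\big(\Phi(x)-\mu\big),\qquad S=\int\psi\psi^\top dR=G^{1/2}\Sigma G^{1/2}.
\]
The summand of \eqref{eq:stat} equals $\ip{\psi(X_i)-\psi(Y_{i'})}{\psi(X_j)-\psi(Y_{j'})}$. The two scalars that govern the test are
\[
\zeta=\nu^\top G\nu\qquad\text{and}\qquad V=\hs S.
\]
Lemmas~\ref{lem:signal} and~\ref{lem:noise} show that
\begin{align}
\Prob\big(\zeta\ge\Cl\Delta/8\big)&\ge1-2\delta&&\text{if $(P,Q)\in\mathcal P_{\theta,\Delta}$ and \eqref{eq:cond} holds},\label{eq:signal}\\
\E V^2&\le(6\,\Cu\,\N)^2&&\text{if }\lambda s\ge20\kappa.\label{eq:noise}
\end{align}
Note that \eqref{eq:cond} implies $\lambda s\ge20\kappa$.

\subsection{Proof of Theorem \ref{thm:oracle}}
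Condition on $\F$. Let $\xi_i$ and $\xi'_j$ be the vectors $\psi(X_i)$ and $\psi(Y_j)$ minus their means. Denote their covariance matrices by $S_P,S_Q$ and their sample averages by $\bar\xi,\bar\xi'$. With $b=G^{1/2}\nu$ we have $\zeta=\norm b^2$ and $\psi(X_i)-\psi(Y_j)=b+\xi_i-\xi'_j$, so
\[
\hat\eta-\zeta=2\ip b{\bar\xi-\bar\xi'}+\frac{\sum_{i\ne j}\ip{\xi_i}{\xi_j}}{n(n-1)}+\frac{\sum_{i\ne j}\ip{\xi'_i}{\xi'_j}}{m(m-1)}-2\ip{\bar\xi}{\bar\xi'}.
\]
The four terms are centered and uncorrelated. Writing $\Gamma=S_P/n+S_Q/m$, we obtain
\begin{equation}\label{eq:var}
\operatorname{Var}(\hat\eta\mid\F)=4b^\top\Gamma b+\frac{2\hs{S_P}^2}{n(n-1)}+\frac{2\hs{S_Q}^2}{m(m-1)}+\frac{4\Tr(S_PS_Q)}{nm}\le4\zeta\hs\Gamma+4\hs\Gamma^2.
\end{equation}

(i) If $P=Q$, then $\zeta=0$ and $\Gamma=(1/n+1/m)S$. By \eqref{eq:var} and \eqref{eq:noise}, $\E\hat\eta^2\le\alpha\gamma_0^2$. Markov's inequality gives the claim.

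(ii) Since $S_P+S_Q\preceq\int\psi\psi^\top d(P+Q)=2S$, we have $\hs\Gamma\le2V/m$. When $\zeta>0$, put $y=V/(m\zeta)$. Chebyshev's inequality and \eqref{eq:var} give
\[
\Prob(\hat\eta\le\zeta/2\mid\F)\le\min\{1,\,32y+64y^2\}\le34y.
\]
Let $z=\Cl\Delta/16$. By \eqref{eq:signal}, $\zeta\ge2z$ with probability at least $1-2\delta$. Hence \eqref{eq:noise} gives
\begin{equation}\label{eq:power}
\Prob(\hat\eta\le z)\le2\delta+\frac{17\,\E V}{mz}\le2\delta+\frac{102\,\Cu\,\N}{mz}\le3\delta
\qquad\text{whenever }\Delta\ge\frac{C^*\N}{\delta m}.
\end{equation}
Finally, $\gamma\le z$ by \eqref{eq:oracle}.\qed

\subsection{Proof of Theorem \ref{thm:perm}}
(i) Under $H_0$, the statistic and its $B$ permuted copies are exchangeable. Rejection means that $\hat\eta$ strictly exceeds at least $k=\lceil(1-a)B\rceil$ of the others. Among $B+1$ numbers, at most $B+1-k\le aB+1$ have this property. The probability of rejection is therefore at most $(aB+1)/(B+1)$.

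(ii) In view of \eqref{eq:power}, it suffices to show that $\Prob(\hat q_{1-a}>z)\le2\delta$. Put
\[
H^2=\sum_{i\ne j}\ip{\psi(U_i)}{\psi(U_j)}^2.
\]
The $U_i$ are independent and their laws add up to $nP+mQ\le2nR$. Hence
\[
\E[H^2\mid\F]\le4n^2\iint\ip{\psi(x)}{\psi(x')}^2\,dR(x)\,dR(x')=4n^2V^2.
\]
By \eqref{eq:noise} and Markov's inequality, $H\le12\,\Cu\,n\N/\sqrt\delta$ with probability at least $1-\delta$.

Now fix $\F$ and the $U_i$, and let $\pi$ be uniform. Define
\[
T^\pi=\frac1{m(m-1)}\sum_{i\ne j\le m}c_{ij},\qquad
c_{ij}=\ip{\psi(U_{\pi(i)})-\psi(U_{\pi(n+i)})}{\psi(U_{\pi(j)})-\psi(U_{\pi(n+j)})}.
\]
By \eqref{eq:stat}, $\hat\eta^\pi$ is the average of $T^{\pi\circ\sigma}$ over all permutations $\sigma$ of the first $n$ positions. Thus $\norm{\hat\eta^\pi}_{L^p}\le\norm{T^\pi}_{L^p}$ for $p\ge2$.

Take independent uniform signs $\epsilon_1,\dots,\epsilon_m$, and exchange positions $i$ and $n+i$ whenever $\epsilon_i=-1$. This preserves the law of $\pi$ and replaces $c_{ij}$ by $\epsilon_i\epsilon_jc_{ij}$. Each $c_{ij}$ is a signed sum of four of the inner products that appear in $H^2$, and different ordered pairs $(i,j)$ use different terms. So $\sum_{i\ne j}c_{ij}^2\le4H^2$, and Theorem~\ref{thm:bonami}, applied given $\pi$, yields
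\[
\norm{\hat\eta^\pi}_{L^p}\le\frac{(p-1)\sqrt8\,H}{m(m-1)}\le\frac{6(p-1)H}{m^2}.
\]
Choose $p=1+\log\frac e{a\delta}\ge2$ and put $q=17(p-1)H/m^2$. Since $17>6e$, Markov's inequality shows that $\hat\eta^\pi>q$ with probability at most $e^{-p}\le a\delta$.

If $\hat q_{1-a}>q$, then more than $aB$ of the $B$ permuted statistics exceed $q$. Their expected number is at most $a\delta B$, so this has probability at most $\delta$. Altogether, with probability at least $1-2\delta$,
\[
\hat q_{1-a}\le\frac{204\,\Cu\,n\N}{m^2\sqrt\delta}\log\frac e{a\delta}\le z,
\]
where the last step is \eqref{eq:perm}.\qed

\subsection{Proof of Corollary \ref{cor:rates}}
Comparing $\sum_i\min\{1,\lambda_i/\lambda\}$ with an integral gives
\begin{equation}\label{eq:N1}
\N_1\lesssim\lambda^{-1/\beta}\ \text{ under (P)},\qquad\N_1\lesssim\log t\ \text{ under (E) if }\lambda\ge1/t.
\end{equation}
For large $c$, condition \eqref{eq:cond} holds and $\lambda\ge\Delta_t^{1/2\theta}\ge1/t$. In particular $\lambda l\ge\kappa$, so $\N^2\le2\N_1$. The right-hand sides of \eqref{eq:oracle} and \eqref{eq:perm} are then $\lesssim(1+\sqrt{\N_1})/t$. By \eqref{eq:N1} this is $\lesssim\Delta_t$, with a constant that does not depend on $c$. Under (P), the last step uses $\lambda\ge t^{-2\beta/(1+4\beta\theta)}$. Enlarging $c$ completes the proof.\qed

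\subsection{Proof of Corollary \ref{cor:adapt}}
The level follows from Theorem~\ref{thm:perm}(i) and a union bound. For the power, it is enough that one $\lambda\in\Lambda$ satisfy \eqref{eq:cond} and \eqref{eq:perm}. For large $c$, every $\lambda\in\Lambda$ satisfies the second part of \eqref{eq:cond}. Also $|\Lambda|\lesssim\log t$, so the right-hand side of \eqref{eq:perm} is $\lesssim L_t\sqrt{\N_1}/t$.

Under (E), take $\lambda=\lambda_L$ and use \eqref{eq:N1}. Under (P), put $\rho=(L_t/t)^{2\beta/(1+4\beta\theta)}$. We may assume $\rho\le1$, since otherwise $\Delta>1$ and the class is empty. Take the largest $\lambda\in\Lambda$ with $\lambda\le\max\{\lambda_L,\rho\}$. Then $16c_1^2\lambda^{2\theta}\le\Delta$ for $c\ge16c_1^2$, and $\lambda\ge\min\{\rho/2,\lambda_U\}\gtrsim\rho$. Hence $L_t\sqrt{\N_1}/t\lesssim\rho^{-1/2\beta}L_t/t=\rho^{2\theta}$, with a constant independent of $\theta$.\qed

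\appendix
\section{Technical results}\label{app}

We keep the notation of Section~\ref{sec:proofs} and put $A=\hat\Sigma+\lambda I$. Since $\norm{\Phi(x)}^2\le\kappa$, the spectrum of $\hat\Sigma$ lies in $[0,2\kappa]$, and $(A_2)$ gives
\[
\Cl A^{-1}\preceq G\preceq\Cu A^{-1}.
\]
The centered features $\bar\varphi_i=\varphi(\cdot,\omega_i)-\int\varphi(x,\omega_i)\,dR(x)$ are i.i.d.\ elements of $L^2(R)$. By $(A_1)$ they satisfy $\norm{\bar\varphi_i}^2\le\kappa$ and $\E\,\bar\varphi_i\otimes\bar\varphi_i=\T$. Define $\A:\R^l\to L^2(R)$ by $\A h=h^\top(\Phi-\mu)=l^{-1/2}\sum_ih_i\bar\varphi_i$. Then
\[
\A^*\A=\Sigma,\qquad\A\A^*=\frac1l\sum_i\bar\varphi_i\otimes\bar\varphi_i,\qquad h^\top\nu=2\ip{\A h}u.
\]
Let $\Pi$ be the orthogonal projection onto the span of the eigenfunctions of $\T$ with $\lambda_i\ge\lambda$.

\begin{lem}[Signal]\label{lem:signal}
If $(P,Q)\in\mathcal P_{\theta,\Delta}$ and \eqref{eq:cond} holds, then $\zeta\ge\Cl\norm u^2/8$ with probability at least $1-2\delta$.
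\end{lem}

\begin{proof}
We find a vector $h$ for which $\A h$ is close to $u$, and test $A^{-1}$ against it.

First, $\norm{u-\Pi u}\le c_1\lambda^\theta\le\norm u/4$ by \eqref{eq:cond}. Let $v$ be the solution of $\T v=\Pi u$ in the range of $\Pi$, so that $\norm v\le\norm u/\lambda$. Set
\[
h_i=l^{-1/2}\ip v{\bar\varphi_i},\qquad f=\A h=\frac1l\sum_i\ip v{\bar\varphi_i}\bar\varphi_i.
\]
The summands of $f$ are i.i.d.\ with mean $\Pi u$. Their norm is at most $\kappa\norm u/\lambda$, and their second moment is at most $\kappa\ip v{\T v}\le\kappa\norm u^2/\lambda$. By Theorem~\ref{thm:bernstein} and \eqref{eq:cond}, with probability at least $1-\delta$,
\[
\norm{f-\Pi u}\le\Big(\frac4{64}+\sqrt{\frac2{64}}\Big)\norm u\le\frac{\norm u}4.
\]
Fix features for which this holds. Then $\norm{f-u}\le\norm u/2$, and therefore
\[
h^\top\nu=2\ip fu\ge\norm u^2,\qquad\norm f\le\tfrac32\norm u,\qquad\lambda\norm h^2=\lambda\ip vf\le\tfrac32\norm u^2.
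\]
The variables $f(Z_i)^2$ lie between $0$ and $4\kappa\norm h^2\le6\kappa\norm u^2/\lambda$, and their mean is at most $\frac94\norm u^2$. So their variance is at most $\frac{27}2\kappa\norm u^4/\lambda$. By Theorem~\ref{thm:bernstein} again, with probability at least $1-\delta$,
\[
h^\top\hat\Sigma h\le\frac2s\sum_if(Z_i)^2\le2\Big(\frac94+\frac{12}{64}+\sqrt{\frac{27}{64}}\Big)\norm u^2\le\frac{13}2\norm u^2.
\]
Thus $h^\top Ah\le8\norm u^2$. By the Cauchy--Schwarz inequality,
\[
\zeta\ge\Cl\,\nu^\top A^{-1}\nu\ge\Cl\,\frac{(h^\top\nu)^2}{h^\top Ah}\ge\frac{\Cl\norm u^2}8.\qedhere
\]
\end{proof}

\begin{lem}[Leave-one-out bound]\label{lem:loo}
Let $\lambda s\ge20\kappa$ and fix the features. If $\Sigma_1$ is a fixed matrix of rank at most $r$ with $0\preceq\Sigma_1\preceq\Sigma$, then $\E\hs{A^{-1/2}\Sigma_1A^{-1/2}}^2\le4r$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:loo}
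\E[A^{-1}\Sigma A^{-1}]\preceq2\,\E[A^{-1}].
\end{equation}
Draw an independent $Z_0\sim R$. For $0\le i\le s$, let $e_i$ be $\Phi(Z_i)$ minus the average of all $s+1$ feature vectors. Put $e=\Phi(Z_0)-\bar\Phi=\frac{s+1}se_0$. The update formula for a sample covariance gives
\[
A_+:=\lambda I+\frac1{s-1}\sum_{i=0}^se_ie_i^\top=A+\frac s{s^2-1}\,ee^\top.
\]
Fix $y\in\R^l$, and let $x=A^{-1}y$ and $x_+=A_+^{-1}y$. Multiplying $Ax=A_+x_+$ by $e^\top A^{-1}$ yields
\[
e^\top x=\Big(1+\frac s{s^2-1}\,e^\top A^{-1}e\Big)e^\top x_+.
\]
As $\norm e^2\le4\kappa$, the factor in parentheses lies between $1$ and $1+8\kappa/(\lambda s)\le\sqrt2$. Moreover, $x^\top\Sigma x$ is the variance of $e^\top x$ given $Z_1,\dots,Z_s$. Since $x_+$ is a symmetric function of $Z_0,\dots,Z_s$, exchangeability gives
\[
\E\,x^\top\Sigma x\le\E(e^\top x)^2\le2\,\E(e^\top x_+)^2=\frac{2(s+1)}{s^2}\,\E\sum_{i=0}^s(e_i^\top x_+)^2\le2\,\E\,x_+^\top A_+x_+.
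\]
Finally, $x_+^\top A_+x_+=y^\top A_+^{-1}y\le y^\top A^{-1}y$, which proves \eqref{eq:loo}.

Now let $W=A^{-1/2}\Sigma_1A^{-1/2}$, which has rank at most $r$. By \eqref{eq:loo} and the Cauchy--Schwarz inequality,
\[
\E\hs W^2\le\E\Tr(\Sigma_1A^{-1}\Sigma A^{-1})\le2\,\E\Tr W\le2\big(r\,\E\hs W^2\big)^{1/2}.
\]
The left side is finite, so it is at most $4r$.
\end{proof}

\begin{lem}[Noise]\label{lem:noise}
If $\lambda s\ge20\kappa$, then $\E V^2\le32\,\Cu^2\N^2$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $\Pi$, and split $\Sigma=\Sigma_1+\Sigma_2$ with $\Sigma_1=\A^*\Pi\A$ and $\Sigma_2=\A^*(I-\Pi)\A$. Since $G\preceq\Cu A^{-1}$ and $A\succeq\lambda I$,
\[
V=\hs{\Sigma^{1/2}G\Sigma^{1/2}}\le\Cu\hs{A^{-1/2}\Sigma A^{-1/2}}\le\Cu\Big(\hs{A^{-1/2}\Sigma_1A^{-1/2}}+\frac{\hs{\Sigma_2}}\lambda\Big).
\]
Lemma~\ref{lem:loo} applies to the first term. For the second, $\Sigma_2$ has the same Hilbert--Schmidt norm as $(I-\Pi)\A\A^*(I-\Pi)=\frac1l\sum_i\chi_i\otimes\chi_i$, where $\chi_i=(I-\Pi)\bar\varphi_i$. This is an average of i.i.d.\ terms with mean $(I-\Pi)\T$, so
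\[
\E\hs{\Sigma_2}^2\le\hs{(I-\Pi)\T}^2+\frac{\E\norm{\chi_1}^4}l\le\sum_{\lambda_i<\lambda}\lambda_i^2+\frac\kappa l\sum_{\lambda_i<\lambda}\lambda_i.
\]
Using $\min\{1,\lambda_i/\lambda\}\le2\lambda_i/(\lambda_i+\lambda)$, we conclude that
\[
\E V^2\le2\Cu^2\Big(4r+\sum_{\lambda_i<\lambda}\frac{\lambda_i^2}{\lambda^2}+\frac\kappa{\lambda l}\sum_{\lambda_i<\lambda}\frac{\lambda_i}\lambda\Big)\le2\Cu^2\Big(16\N_2^2+\frac{2\kappa\N_1}{\lambda l}\Big)\le32\,\Cu^2\N^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:nec}
This remark is not used in the proofs. Let $\lambda s\ge20\kappa$ and $u\ne0$. Since $\nu\nu^\top\preceq4\norm u^2\Sigma$, Lemma~\ref{lem:loo} with $r=1$ gives $\E\zeta^2\le64\,\Cu^2\norm u^4$. By \eqref{eq:var}, $\E[\hat\eta^2\mid\F]\le(\zeta+4V/m)^2$, so $(\E\hat\eta^2)^{1/2}\le8\,\Cu\norm u^2+24\,\Cu\,\N/m$. A threshold $\gamma$ much larger than $\N/m$ can therefore give high power only if $\norm u^2\gtrsim\gamma$.
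\end{remark}

We close with the two classical inequalities used above.

\begin{thmm}[Bernstein's inequality; {\citealp[Theorem 3.3.4]{yurinsky}}]\label{thm:bernstein}
Let $\xi_1,\dots,\xi_k$ be i.i.d.\ in a separable Hilbert space, with $\norm{\xi_1-\E\xi_1}\le b_0$ almost surely and $\E\norm{\xi_1-\E\xi_1}^2\le\sigma^2$. For $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\Big\|\frac1k\sum_i\xi_i-\E\xi_1\Big\|\le\frac{2b_0\log(2/\delta)}k+\sqrt{\frac{2\sigma^2\log(2/\delta)}k}.
\]
\end{thmm}

\begin{thmm}[\citealp{bonami}; see {\citealp[Theorem 9.21]{odonnell}}]\label{thm:bonami}
Let $\epsilon_i$ be independent uniform signs and let $(c_{ij})$ be a real symmetric matrix. For $p\ge2$,
\[
\Big\|\sum_{i\ne j}\epsilon_i\epsilon_jc_{ij}\Big\|_{L^p}\le(p-1)\Big(2\sum_{i\ne j}c_{ij}^2\Big)^{1/2}.
\]
\end{thmm}

\end{document}
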